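\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bp}{\mathbf p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\title{Tri-Coble Surfaces by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre showed that on a general tri-Coble surface, a product of three Bertini involutions has positive entropy and no periodic curves. We give a short proof which needs no computer. Periodic curves are excluded by one identity between divisor classes, and existence is settled by a symmetric configuration of six points on a form of the Fermat cubic.
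\end{abstract}

\maketitle

\section{Introduction}

Let \(\phi\) be an automorphism of a smooth projective surface \(X\) over an algebraically closed field \(k\) of characteristic zero, and let \(N^1(X)\) be the real vector space of numerical divisor classes. One says that \(\phi\) has \emph{positive entropy} if \(\phi^\ast\) has an eigenvalue of modulus greater than \(1\) on \(N^1(X)\). Over \(\mathbb C\) this agrees with the topological notion, by work of Gromov and Yomdin.

The first such automorphisms found on rational surfaces came with invariant curves, and a question of McMullen~\cite{mcmullen} was whether some system \(\abs{-mK_X}\) is always nonempty. The answer is no: Bedford and Kim~\cite{bk} produced an example without invariant curves. Lesieutre~\cite{les} later found a whole family of examples, the \emph{tri-Coble surfaces}, some of them defined over \(\Q\). Their place among other examples is discussed in~\cite[\S 4.4]{cd}. The purpose of this note is to simplify the proof of his theorem.

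Here is Lesieutre's construction. Indices are always read modulo \(3\).
\begin{enumerate}
\item Take three distinct smooth quadrics \(Q_1,Q_2,Q_3\subset\P^3\) and three pairs of points \(\bp_1,\bp_2,\bp_3\), such that \(Q_{i+1}\) and \(Q_{i+2}\) are tangent at both points of \(\bp_i\). Write \(L_i\) for the line spanned by \(\bp_i\).
\item Take a cubic surface \(S\) tangent to \(Q_{i+1}\) and \(Q_{i+2}\) at both points of \(\bp_i\), for every \(i\). Blow up the six points to obtain \(X\).
\item For general \(z\in S\), the plane spanned by \(L_i\) and \(z\) cuts \(S\) in a smooth cubic curve. One conic through \(z\) is tangent to this curve at both points of \(\bp_i\). Call their sixth intersection point \(\tau_i(z)\).
\end{enumerate}

Two of the nondegeneracy assumptions of~\cite{les} will be regarded as part of (1). The line \(L_i\) does not lie on \(Q_{i+1}\) or \(Q_{i+2}\); otherwise it would be tangent to \(S\) twice and so lie on \(S\), and (3) would make no sense. Also, the lines \(L_i\) are pairwise skew (see the remark ending \S\ref{existence}). We will see that the choices in (1) then form an irreducible variety \(\cQ\). A \emph{general choice of parameters} means a general point of \(\cQ\) followed by a general cubic in (2).

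\begin{theorem}[Lesieutre]
\label{main}
For a general choice of parameters, \(\tau_1\), \(\tau_2\) and \(\tau_3\) lift to biregular involutions of \(X\), and the automorphism \(\phi=\tau_1\circ\tau_2\circ\tau_3\) has positive entropy and no periodic curves. There are examples defined over \(\Q\).
\end{theorem}

The proof in~\cite{les} (we compare throughout with the arXiv version) computes the characteristic polynomial of a \(13\times13\) matrix to see that an invariant curve must be pluri-anticanonical. It then shows that \(-K_X\) is not pseudoeffective, provided that one of the sextics \(Q_i\cap S\) has smooth and irreducible strict transform. Finally, an example is found by computer, and six nondegeneracy conditions are checked by computer.

Our argument rests instead on the identity
\begin{equation}
\label{key}
(\phi^\ast-1)(E_1-3E_2-7E_3)=6\,(2H-E_1-E_2-E_3),
\end{equation}
where \(H\) is the hyperplane class and \(E_i\) is the sum of the two exceptional curves over \(\bp_i\). The left side has degree zero on any invariant curve, while B\'ezout's theorem shows that the right side is ample. The only general position needed is that \(S\) is smooth and that each \(L_i\) meets it transversally, away from its \(27\) lines. This is little enough to check by hand in an example.

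An identity of this kind says that \(\phi\) is \emph{amplified} in the sense of Krieger and Reschke~\cite{kr}. The link between this property and the absence of periodic curves is known~\cite{kr,reschke}; the point here is that the ample class can be written down directly.

\section{Tangent quadrics and the Bertini involution}

We use the following classical description of del Pezzo surfaces of degree \(1\).

\begin{proposition}[{\cite[\S\S 8.3 and 8.8]{dolgachev}}]
\label{bertini}
Let \(Y\) be a smooth projective surface with \(-K_Y\) ample and \(K_Y^2=1\). Then \(h^0(-2K_Y)=4\), and \(\abs{-2K_Y}\) defines a finite morphism \(\psi\) onto a quadric cone in \(\P^3\). This morphism is the quotient by an involution \(\tau\), the Bertini involution. The map \(\tau^\ast\) fixes \(K_Y\) and acts by \(-1\) on \(K_Y^\perp\subset N^1(Y)\).
\end{proposition}

The last assertion fails on a weak del Pezzo surface with a \((-2)\)-curve, since no automorphism sends the class of a curve to its negative. We therefore use a condition which makes \(-K_Y\) ample.

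\begin{definition}
A line is \emph{good} for a smooth cubic surface \(S\) if it meets \(S\) in three distinct points, none of which lies on a line contained in \(S\).
\end{definition}

For the rest of this section, \(\bp\) is a pair of points on a smooth cubic \(S\) spanning a good line \(L\), and \(S_\bp\) is the blow-up of \(S\) at \(\bp\). Thus \(-K_{S_\bp}=H-E\), where \(E\) is the sum of the two exceptional curves.

\begin{lemma}
\label{delpezzo}
The surface \(S_\bp\) is del Pezzo of degree \(1\).
\end{lemma}

\begin{proof}
The class \(H-E\) has square \(1\), and degree \(1\) on each exceptional curve. By the Nakai--Moishezon criterion, it suffices to show that \(\deg\Gamma>m\) for every irreducible curve \(\Gamma\subset S\), where \(m\) is the sum of its multiplicities at the points of \(\bp\). Let \(\Pi\) be the plane through \(L\) and a point of \(\Gamma\setminus L\). If \(\Gamma\not\subset\Pi\), then \(\deg\Gamma\geq m+1\) by B\'ezout. Suppose that \(\Gamma\subset\Pi\). Every line in \(\Pi\) meets \(L\), so the plane cubic \(S\cap\Pi\) contains no line and must equal \(\Gamma\). It meets \(L\) transversally, so \(m=2<3\).
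\end{proof}

\begin{lemma}
\label{quadrics}
Let \(Q\) be a smooth quadric tangent to \(S\) at both points of \(\bp\), and let \(\tau\) be the Bertini involution of \(S_\bp\).
\begin{enumerate}
\item[(a)] The involution \(\tau\) is the map attached to \(\bp\) in step \textup{(3)}.
\item[(b)] Every point outside \(\bp\) at which \(Q\) is tangent to \(S\) is fixed by \(\tau\).
\item[(c)] If \(Q'\neq Q\) is another smooth quadric tangent to \(S\) at both points of \(\bp\), then \(S\cap Q\cap Q'\) is finite.
\end{enumerate}
\end{lemma}

The argument for (b) is a standard one; compare~\cite[\S 1.2]{pieroni}.

\begin{proof}
Write \(L=\set{s=t=0}\) and \(Q=\set{q=0}\). The forms \(s^2,st,t^2,q\) give four independent sections of \(2H-2E\), so
\[
\psi=(s^2:st:t^2:q),
\]
and the cone has equation \(y_0y_2=y_1^2\). A general point \(z\) and its image \(\tau(z)\neq z\) therefore lie on a common conic \(\set{t=\alpha s,\ q=\beta s^2}\). This conic is tangent to \(S\) at both points of \(\bp\), which proves (a).

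Away from \(\bp\), the divisor \(Q\vert_S\) is the pullback under \(\psi\) of the smooth conic cut on the cone by \(y_3=0\). So it is smooth wherever \(\psi\) is \'etale, and in particular at every point not fixed by \(\tau\). It is singular at a point of tangency, and (b) follows.

In the same way \(Q'\) corresponds to a smooth conic on the cone, lying in a different plane. The two conics have finite intersection and \(\psi\) is finite, which gives (c).
\end{proof}

\section{No periodic curves}

\begin{theorem}
\label{criterion}
In the construction \textup{(1)--(3)}, suppose that \(S\) is smooth and that \(L_1,L_2,L_3\) are good. Then each \(\tau_i\) lifts to a biregular involution of \(X\). The automorphism \(\phi\) has positive entropy, and \(\phi^\ast\) fixes no nonzero pseudoeffective class. Hence no curve is periodic under \(\phi\).
\end{theorem}

\begin{proof}
Each of the four marked points outside \(\bp_i\) is a point of tangency of \(S\) with \(Q_{i+1}\) or \(Q_{i+2}\). By Lemma~\ref{quadrics}, \(\tau_i\) is an automorphism of \(S_{\bp_i}\) fixing these four points. It therefore lifts to \(X\), and \(\tau_i^\ast E_j=E_j\) for \(j\neq i\).

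We have \(H^2=3\) and \(E_i^2=-2\), so the class \(V_i=2H-3E_i\) is orthogonal to \(H-E_i\). By Proposition~\ref{bertini}, \(\tau_i^\ast\) fixes \(H-E_i\) and negates \(V_i\). Since \(H=3(H-E_i)-V_i\) and \(E_i=2(H-E_i)-V_i\), it adds \(2V_i\) to both \(H\) and \(E_i\). Thus
\[
\tau_i^\ast E_i=E_i+2V_i,\qquad \tau_i^\ast V_i=-V_i,\qquad \tau_i^\ast V_j=V_j+4V_i\quad(j\neq i).
\]
For \(\phi^\ast=\tau_3^\ast\tau_2^\ast\tau_1^\ast\), these rules give
\begin{align*}
\phi^\ast V_1&=-V_1-4V_2-20V_3, & \phi^\ast E_1-E_1&=2(V_1+4V_2+20V_3),\\
\phi^\ast V_2&=4V_1+15V_2+76V_3, & \phi^\ast E_2-E_2&=2(V_2+4V_3),\\
\phi^\ast V_3&=4V_1+20V_2+95V_3, & \phi^\ast E_3-E_3&=2V_3.
\end{align*}
By the left column, \(\phi^\ast\) has trace \(109>3\) on an invariant subspace of dimension \(3\). So \(\phi\) has positive entropy.

Put \(Z=E_1-3E_2-7E_3\) and \(M=2H-E_1-E_2-E_3\). The right column gives
\[
\phi^\ast Z-Z=2(V_1+V_2+V_3)=6M,
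\]
which is \eqref{key}. If \(\phi^\ast D=D\), then \(6M\cdot D=\phi^\ast Z\cdot\phi^\ast D-Z\cdot D=0\). But \(M\) is ample by Lemma~\ref{ample} below, so \(D\) cannot be a nonzero pseudoeffective class. The sum of the curves in a finite orbit would be such a class.
\end{proof}

\begin{lemma}
\label{ample}
Under the hypotheses of Theorem~\ref{criterion}, the class \(M=2H-E_1-E_2-E_3\) is ample.
\end{lemma}

\begin{proof}
We have \(M^2=6\), and \(M\) has degree \(1\) on each of the six exceptional curves. Let \(\Gamma\) be any other irreducible curve. By Lemma~\ref{quadrics}(c), some \(Q_i\) does not contain the image of \(\Gamma\) in \(S\). Write
\[
M=(H-E_i)+(H-E_{i+1}-E_{i+2}).
\]
The first term has positive degree on \(\Gamma\) by Lemma~\ref{delpezzo}. The divisor \(Q_i\vert_S\) has multiplicity at least \(2\) at each point of \(\bp_{i+1}\cup\bp_{i+2}\), so B\'ezout's theorem gives \(2H\cdot\Gamma\geq2(E_{i+1}+E_{i+2})\cdot\Gamma\). Hence \(M\cdot\Gamma>0\), and the Nakai--Moishezon criterion applies.
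\end{proof}

\begin{remark}
On the span of the \(V_i\), the characteristic polynomial of \(\phi^\ast\) is \((t+1)(t^2-110t+1)\). This span contains \(M\), so its orthogonal complement is negative definite. We recover the spectral radius \(55+12\sqrt{21}\) found in~\cite{les}.
\end{remark}

\section{The existence of good configurations}
\label{existence}

It remains to show that general parameters satisfy the hypotheses of Theorem~\ref{criterion}. These hypotheses are open, so the main task is to give one example.

Regard \(\P^3\) as the projectivization of
\[
W=\set{(x_1,x_2,x_3;u,v)\in k^5 : x_1+x_2+x_3=u+v},
\]
and let \(S\) be the surface defined by
\[
F=\sum_{i=1}^3x_i^2\,(10x_{i+1}+5x_{i-1})+35uv^2-14u^2v. \tag{$\ast$}
\]
With \(e_1,e_2,e_3\) the standard basis of \(k^3\), set
\[
a_i=(e_i;0,1),\qquad b_i=(e_i;1,0),\qquad \bp_i=\set{a_i,b_{i+1}}.
\]
The shift \(\sigma:e_i\mapsto e_{i+1}\) preserves \(F\) and permutes the three pairs cyclically. The six points lie on \(S\), and the differentials of \(F\) there are
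\begin{equation}
\label{differentials}
dF_{a_i}=10x_{i+1}+5x_{i-1}+35u,\qquad dF_{b_i}=10x_{i+1}+5x_{i-1}-14v.
\end{equation}
We will also use the expansion
\begin{equation}
\label{taylor}
G(sp+tp')=s^2t\,dG_p(p')+st^2\,dG_{p'}(p),
\end{equation}
valid for any cubic form \(G\) vanishing at \(p\) and \(p'\).

\begin{proposition}
\label{example}
There are quadrics \(Q_1,Q_2,Q_3\) which, together with these pairs and the cubic \((\ast)\), satisfy steps \textup{(1)} and \textup{(2)}. The surface \(S\) is smooth and the lines \(L_i\) are good.
\end{proposition}

\begin{proof}
\emph{The quadrics.} The vectors \(a_1,b_2,a_2,b_3\) form a basis of \(W\). So \(L_1\) and \(L_2\) are skew, and by symmetry so are any two of the lines. The values on this basis of the linear forms \(\frac15dF_{a_1}\), \(-dF_{b_2}\), \(\frac25dF_{a_2}\), \(-2dF_{b_3}\) are the rows of
\[
\left(\begin{array}{rrrr}
0&9&2&8\\
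9&0&14&-10\\
2&14&0&18\\
8&-10&18&0
\end{array}\right).
\]
This matrix is symmetric, with determinant \(13860\), so it defines a smooth quadric \(Q_3\). The quadric passes through the four basis points, and its tangent planes there are given by the rows. Thus \(Q_3\) is tangent to \(S\) at \(\bp_1\cup\bp_2\). Put \(Q_1=\sigma(Q_3)\) and \(Q_2=\sigma^2(Q_3)\). If two of these quadrics were equal, \(Q_3\) would be \(\sigma\)-invariant and would contain \(a_3=-b_2+a_2+b_3\). But the quadratic form has value \(28\) there.

\emph{Smoothness.} Use \(\xi=(x_1-x_3,\,x_2-x_3)\) and \(\eta=(u,v)\) as coordinates on \(W\), and set
\[
g(s,t)=5(s^3-3s^2t+t^3),\qquad h(s,t)=5s^3-27s^2t+120st^2+5t^3.
\]
Expanding, we find
\begin{align*}
g(\xi)&=5(x_1+x_2+x_3)^3-3\textstyle\sum_i x_i^2(10x_{i+1}+5x_{i-1}),\\
h(\eta)&=5(u+v)^3+3(35uv^2-14u^2v).
\end{align*}
So \(3F=h(\eta)-g(\xi)\) on \(W\). Both \(g\) and \(h\) reduce modulo \(2\) to \(s^3+s^2t+t^3\), and are therefore irreducible over \(\Q\). In particular neither has a repeated factor, and \(S\) is smooth.

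\emph{The lines.} By \eqref{differentials} and \eqref{taylor}, \(F(sa_i+tb_{i+1})=9st(5s-t)\). So \(L_i\) meets \(S\) transversally in three \(\Q\)-points; in particular, it lies on neither \(Q_{i+1}\) nor \(Q_{i+2}\). We show that no \(\Q\)-point of \(S\) lies on a line of \(S\). The reason is that \(g\) and \(h\) are not equivalent over \(\Q\). Indeed, \(g(s,1)\) alternates in sign at \(s=-1,0,1,3\) and so has three real roots, while \(h(s,1)\) is increasing and has only one.

Let \((\xi,\eta)\) be a \(\Q\)-point of \(S\). The common value \(A=g(\xi)=h(\eta)\) is nonzero by irreducibility. Choose nonzero rational vectors \(\xi'\in\ker dg_\xi\) and \(\eta'\in\ker dh_\eta\). By Euler's formula, \(\xi,\xi'\) and \(\eta,\eta'\) are bases of \(\Q^2\), and in these bases
\[
g(s\xi+t\xi')=As^3+Bst^2+Ct^3,\qquad h(s\eta+t\eta')=As^3+B'st^2+C't^3.
\]
Here \(CC'\neq0\) by irreducibility, and \(B\neq0\) because \(g\) has three real roots.

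A line of \(S\) through \((\xi,\eta)\) lies in the tangent plane, which is spanned by \((\xi,\eta)\), \((\xi',0)\) and \((0,\eta')\). So it contains a point \((\alpha\xi',\beta\eta')\) with \(\alpha,\beta\in k\) not both zero, and
\[
g(s\xi+t\alpha\xi')=h(s\eta+t\beta\eta')
\]
identically. This means that \(B\alpha^2=B'\beta^2\) and \(C\alpha^3=C'\beta^3\). The second equation forces \(\alpha\beta\neq0\), and we may scale so that \(\alpha=1\). Then \(\beta^2\) and \(\beta^3\) are nonzero rational numbers, so \(\beta\in\Q\). The displayed identity now makes \(g\) and \(h\) equivalent over \(\Q\), a contradiction.
\end{proof}

A binary cubic with distinct roots is a sum of two cubes, so over \(k\) this surface is the Fermat cubic. The difficulty of finding such configurations on it was remarked upon in~\cite[\S 4]{les}.

Proposition~\ref{example} and Theorem~\ref{criterion} already give an example over \(\Q\), and with it a nonempty open set of parameters for which the conclusions of Theorem~\ref{main} hold. This is where the proof in~\cite{les} stops. The next two lemmas serve only to show that this open set contains the general choice of parameters as we have defined it.

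\begin{lemma}
\label{pencil}
In the example, the cubic forms \(G\) whose differential at each of the six points is a multiple of that of \(F\) are spanned by \(F\) and \(x_1x_2x_3\).
\end{lemma}

\begin{proof}
Write \(dG_{a_i}=\lambda_i\,dF_{a_i}\) and \(dG_{b_i}=\mu_i\,dF_{b_i}\). By Euler's formula, \(G\) vanishes at the six points. Evaluating \(G\) at \(a_{i+1}-a_i=b_{i+1}-b_i\) in two ways by \eqref{taylor} gives
\[
10\lambda_i-5\lambda_{i+1}=10\mu_i-5\mu_{i+1}.
\]
So \(\lambda_i-\mu_i\) doubles when \(i\) increases by one, and since the index is cyclic it must vanish. Then \(G(b_i-a_i)=49\lambda_i\). The vector \(b_i-a_i\) does not depend on \(i\), so all the \(\lambda_i\) and \(\mu_i\) have a common value \(\lambda\).

Now \(G-\lambda F\) is singular at the six points, and so vanishes on every line joining two of them. Each plane \(x_i=0\) contains six such lines. Hence \(G-\lambda F\) is a multiple of \(x_1x_2x_3\), which is indeed singular at all six points.
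\end{proof}

\begin{lemma}
\label{irreducible}
The variety \(\cQ\) of choices in step \textup{(1)} is irreducible.
\end{lemma}

\begin{proof}
Given a point of \(\cQ\), choose equations \(q_i\) for the \(Q_i\). The forms \(q_{i+1}\) and \(q_{i+2}\) have the same two simple zeros on \(L_i\), so some combination \(r_i=q_{i+1}-c_iq_{i+2}\) vanishes on \(L_i\). At a point of \(\bp_i\), the differential \(dr_i\) is a multiple of \(dq_{i+1}\). The former vanishes on \(L_i\) and the latter does not, so \(dr_i=0\). Thus \(r_i\) is a nonzero quadratic form whose kernel contains \(L_i\), and
\begin{equation}
\label{recover}
(1-c_1c_2c_3)\,q_{i+1}=r_i+c_ir_{i+1}+c_ic_{i+1}r_{i+2}.
\end{equation}
As a bilinear pairing between \(L_{i+1}\) and \(L_{i+2}\), the right side agrees with \(r_i\). This pairing is nonzero, since both lines are complementary to \(L_i\). Hence \(c_1c_2c_3\neq1\), and the quadrics are determined by the data \((L_i,r_i,c_i)_{i=1,2,3}\).

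All such data, with \(L_i\) any line, \(r_i\) any quadratic form whose kernel contains \(L_i\), and \(c_i\in k\), form a vector bundle over a product of three Grassmannians. Consider the open subset where the lines are pairwise skew, \(c_1c_2c_3\neq1\), and \eqref{recover} defines distinct smooth quadrics with \(Q_{i+1}\) and \(Q_{i+2}\) transverse to \(L_i\). There \eqref{recover} implies \(q_{i+1}-c_iq_{i+2}=r_i\), so these two quadrics are tangent at the two points where they meet \(L_i\). This irreducible open set therefore maps onto \(\cQ\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Step (2) imposes \(18\) linear conditions on the \(20\) coefficients of a cubic form. By Lemma~\ref{pencil} they are independent in the example, and so by Lemma~\ref{irreducible} they are independent on a dense open subset of \(\cQ\) containing it. Over this subset the solutions form a \(\P^1\)-bundle, which is irreducible.

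Smoothness of \(S\) and transversality of the \(L_i\) are open conditions on this bundle. So is the condition that no line of \(S\) meets \(L_i\), because the Grassmannian of lines is proper. By Proposition~\ref{example} these conditions hold at a point defined over \(\Q\), and hence on a dense open set. Theorem~\ref{criterion} applies at every point of this set.
\end{proof}

\begin{remark}
Some assumption such as the skewness of the \(L_i\) is needed in step (1). For a general quadratic form \(q\) and general linear forms \(\ell,y_1,y_2,y_3\), take \(Q_i=\set{q+y_i^2=0}\) and \(S=\set{\ell q+y_1y_2y_3=0}\). These surfaces have the required tangencies at \(\bp_i=\set{q=y_{i+1}=y_{i+2}=0}\), but the three lines are concurrent. The quadric \(q=0\) is tangent to \(S\) at all six points, so \(\abs{-2K_X}\) is nonempty and every automorphism of \(X\) has an invariant curve.
\end{remark}

\end{document}
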